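# Quiet patch planting of provably hard spin-glass instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that plants ground states in Ising spin glasses on the $d$-dimensional cubic lattice, $d\ge3$, without changing any coupler statistic of bounded order. For every fixed $k$, any $k$ couplers of the output are exactly independent and follow a prescribed law, which may be bimodal or Gaussian. Small patches are solved exactly and are separated by randomly placed seams that transmit no interaction. The statistical bias of the seams is cancelled inside the patches. In a system of linear size $L$, the seams can carry any bounded-degree Ising problem with order $L^{d-1}$ spins. If exponentially secure local pseudorandom generators exist, every algorithm then needs time $\exp[\Omega(L^{d-1})]$ even to come within a small multiple of $L^{d-1}$ of the planted energy. Both scales are optimal. The results are asymptotic, and the constants are large.

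---

Finding ground states of the three-dimensional Edwards-Anderson (EA) spin glass [1] is NP-hard [2], and random instances of the model are a standard test for heuristics and annealing hardware. A good benchmark should resemble the random ensemble, remain hard as it grows, and come with a known solution.

Wang, Mandrà, and Katzgraber [3] addressed this with patch planting. They solve small random patches and join them with satisfied couplers. The instances can be arbitrarily large, but they are less frustrated than random ones, and the evidence for their hardness is numerical. Frustrated loops [4], tile planting [5], and posiform planting [6] also work on lattices. Tiles can be mixed to approximate the ground-state energy of the random ensemble [7]. None of these schemes comes with a guarantee that it reproduces the random coupler statistics.

Equation planting [8], the Wishart ensemble [9], and cryptographic schemes [10,11] are not native to a lattice. They can be embedded in one, but the resulting couplers look nothing like random ones. Quiet planting [12] does preserve the random ensemble, but it was developed for random graphs. Bounded independence is an established notion of quietness for planted satisfiability and related problems [13]. We know of no lattice scheme, hard or easy, that achieves it to arbitrary order. The obstacle is that short loops reveal how the instance was assembled.

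Here we show that exact agreement with the random ensemble to any fixed order is compatible with a known ground state and with the largest possible hardness exponent. One ingredient has a close precedent. Benjamini, Gurel-Gurevich, and Peled [14] found $k$-wise independent percolation on $\mathbb Z^d$ with no infinite cluster, and they also amplify independence from order $k$ to $2k+1$. We need uniformly bounded clusters, a local sampling rule, and seams that carry prescribed data, so we give a different construction. It cancels biases with parity distributions, an idea of Alon, Goldreich, and Mansour [15].

Section I outlines the method. Section II states and proves the guarantees and compares them with Ref. [3]. Section III lists the limitations.

## I. QUIET PATCH PLANTING

The input is a *logical problem*, that is, an Ising model of bounded degree whose ground state we know. The method has three steps.

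(i) Draw a sparse random network of seams. Build it from small ferromagnetic blocks whose mutual couplers sum to zero, except along wires that encode the logical problem.

(ii) Fill the patches between the seams with random couplers, slightly tilted so that all correlations of order at most $k$ are those of independent couplers.

(iii) Solve each patch with free boundaries, and combine the solutions with the logical ground state.

In contrast to Ref. [3], the seams are drawn before the patches are solved. They do not depend on the patch solutions, so their bias is local and can be cancelled exactly.

## II. ANALYSIS

### A. Benchmark problem

We consider $N=L^d$ spins $S_i=\pm1$ in the box $[0,L)^d$ with free boundaries and
$$H_J(S)=-\sum_{\langle ij\rangle}J_{ij}S_iS_j .$$
Distances are measured in the maximum norm, and lattice directions $\mu$ are counted modulo $d$.

The coupler law $\nu$ is symmetric with a finite first moment. We assume that for some $a>0$ it either has an atom at $a$ or dominates a positive multiple of Lebesgue measure near $a$. This covers Gaussian couplers, $\pm1$ couplers, and the Sidon set $\{\pm5,\pm6,\pm7\}$.

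A logical problem is a Hamiltonian $H_G(s)=-\sum_{uv}W_{uv}s_us_v$ on a graph $G$ with $n$ vertices, none isolated. Its couplers are nonzero integers with $\sum_v|W_{uv}|\le\Delta$ for every $u$.

**Theorem.** *Fix $d\ge3$, $k$, $\Delta$, and $\nu$. There are constants $L_0,C$ and a randomized polynomial-time algorithm with the following property. Given a logical problem and a multiple $L\ge Cn^{1/(d-1)}$ of $L_0$, it outputs couplers $J$, a number $E_0$, and maps $s\mapsto S(s)$ and $S\mapsto\hat s(S)$ such that:*

*(a) any $k$ couplers are independent with law $\nu$;*

*(b) $H_J(S(s))=E_0+2aH_G(s)$ for all $s$, and each component of $S(s)$ is a constant or a component of $s$;*

*(c) $H_J(S)\ge E_0+2aH_G(\hat s(S))$ for all $S$.*

*Apart from one minor embedding of $G$, the algorithm and both maps take time $O(N)$.*

By (b) and (c), $S(s^*)$ is a ground state whenever $s^*$ is. Moreover, any lattice configuration within $E$ of the optimum yields a logical one within $E/2a$ of the optimum.

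For finitely supported rational $\nu$, running times are ordinary expected running times. Otherwise we charge unit cost for adding and comparing reals and for sampling from a finite list of fixed laws. Hardness assumptions then refer to the same model.

### B. Insulating seams

Fix an even $b\ge4d\Delta+4$ with $b^{d-1}>k$. Divide the lattice into blocks $B_x=bx+[0,b)^d$, $x\in\mathbb Z^d$. The $b^{d-1}$ edges between two adjacent blocks form a *face*. Block $x$ owns its internal edges and its faces with the blocks $x+e_\mu$.

A *program* $w$ assigns an integer in $[-\Delta,\Delta]$ to each edge of the block lattice $\mathbb Z^d$, that is, to each face. The *type* of $x$ is the list of values on the $d$ faces it owns.

Use coordinates $z\in\{0,\dots,b-1\}^d$ inside a block. Call a coordinate *extreme* if it is $0$ or $b-1$, and *inner* otherwise. On each side of the block normal to $\mu$, pair the sites into *dominoes* $\{z,z+e_{\mu+1}\}$ with $z_{\mu+1}$ even. This also pairs the edges of the face.

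Give each face edge the sign $\epsilon_e=(-1)^{z_{\mu+1}}$, with one exception. On a face with value $w$, call a site *special* if $2\le z_{\mu+1}\le2|w|+1$ and its other transverse coordinates equal $1$. Special sites fill $|w|$ dominoes on each side of the face, and their edges get the sign of $w$. Thus $\sum_e\epsilon_e=2w$.

Fix $0\le\eta\le a/(2db^{d-1})$. A block is *patterned* if its internal couplers are at least $a+\eta$ and, on each face it owns,
$$J_e=a\epsilon_e+\xi_e,\qquad |\xi_e|\le\eta,\qquad\sum_e\xi_e=0 .$$
Two blocks with constant spins therefore interact through the net coupler $2aw$.

Set $\kappa=1/(5b^{d-1})$, and choose an integer $r$ with $(1+\kappa)^{r-1}>(2r-1)^d$. Given a set $\mathcal C\subseteq\mathbb Z^d$ of patterned blocks, call $x$ a *core* block if all blocks within distance $r$ belong to $\mathcal C$. Call it *deep* if the same holds with distance $r+1$. The couplers of blocks outside $\mathcal C$ are arbitrary.

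**Lemma 1.** *Let the box be a union of blocks. Any configuration can be changed in time $O(N)$, without raising its energy, into one that is constant on every core block.*

*Proof.* We use a Peierls-type argument. An internal edge is *split* if its two spins differ. Let $D_B$ be the number of split edges of block $B$. The *body* of $B$ is $B$ without its $2^d$ corners, and $B$ is *broken* if its body is not constant.

*One block.* We define a sign $s_B$, equal to the spin value when $B$ is constant. Let $c_B$ be the number of split nonspecial dominoes plus the number of special sites whose spin differs from $s_B$. We claim that
$$c_B\le D_B-1\quad\text{if $B$ is broken.}\tag{1}$$

Consider three families of internal edges.

- *Dominoes.* A domino in direction $\mu+1$ has $z_\mu$ extreme, so it belongs to only one side of the block.
- *Rails.* The rail of a special site on a side normal to $\mu$ is the line through it in direction $\mu+2$, restricted to inner values of $z_{\mu+2}$. Different special sites have disjoint rails.
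- *The frame.* It consists of the edges whose endpoints have only inner coordinates, together with the edges in each direction $\mu$ that have $z_{\mu-1}$ inner and $z_\mu$ extreme at one endpoint.

These families are disjoint by inspection. The frame connects the body. Indeed, a noncorner site has an inner coordinate, and frame edges make the subsequent coordinates inner one after another. Hence a broken block has $g\ge1$ split frame edges.

There are at most $4d\Delta<b-2$ special sites. If $g\ge b-2$, take $s_B=1$, and (1) follows.

Suppose that $g<b-2$. For each direction $\mu$ and inner value $t$, consider the slice of sites with $z_\mu=t$ and at most one extreme coordinate. Each slice is connected by its frame edges. The $b-2$ slices normal to $\mu$ are disjoint, so one of them has no split frame edge and is constant. Slices in different directions intersect, so these $d$ slices share a value, which we take as $s_B$. Every rail meets one of them. A special site that differs from $s_B$ therefore has a split edge on its rail. Thus $c_B\le D_B-g$, which proves (1).

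*One face.* Call a block *regular* if it and its neighbors lie in $\mathcal C$. In each regular block with a constant body, align the corners with the body. This cannot raise the energy: a corner has $d$ internal couplers of at least $a+\eta$ and at most $d$ others of magnitude at most $a+\eta$. Every regular block is now constant or broken.

Let $c_{B,f}\le b^{d-1}$ be the part of $c_B$ that comes from face $f$. Put $q_{B,f}=2ac_{B,f}+a/(2d)$ if $B$ is broken, and $q_{B,f}=0$ if it is constant. For a face between regular blocks $B$ and $B'$,
$$\Big|\sum_{ij\in f}J_{ij}S_iS_j-2aw_fs_Bs_{B'}\Big|\le q_{B,f}+q_{B',f}.\tag{2}$$
To see this, note that the terms $a\epsilon_e$ of a nonspecial pair of edges cancel unless one of its two dominoes is split, and they never contribute more than $2a$. The term of a special edge deviates from $a\epsilon_es_Bs_{B'}$ by at most $2a$, and only if an endpoint differs from its block sign. The terms $\xi_e$ contribute at most $a/(2d)$, and nothing if both blocks are constant.

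For a broken block, (1) gives $\sum_fq_{B,f}\le2aD_B-a$. Also $q_{B,f}\le\frac52ab^{d-1}$.

*Repair.* Let $x$ be a broken core block. Let $\Lambda_t$ be the set of blocks of the box within distance $t$ of $x$, and let $m_t$ count the broken ones. All blocks of $\Lambda_{r-1}$ are regular. Since $m_0=1$ and $m_{r-1}\le(2r-1)^d$, some $t\le r-2$ has $m_{t+1}<(1+\kappa)m_t$.

Set every block $B$ of $\Lambda_t$ to the constant $s_B$. Its internal energy falls by at least $2aD_B$. Apply (2) before and after the change. A face inside $\Lambda_t$ costs at most $q_{B,f}+q_{B',f}$. A face leading to an outside block $B'$ costs at most $q_{B,f}+2q_{B',f}$, and each $B'$ has at most one such face. The total energy therefore falls by at least
$$am_t-5ab^{d-1}(m_{t+1}-m_t)>0 .$$
No block becomes broken, and every regular block remains constant or broken. One pass over the core blocks completes the proof. ∎

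### C. From symbols to couplers

For continuous $\nu$, the pattern has probability zero. We can nevertheless reduce the problem of hiding it to one about a finite alphabet.

**Lemma 2.** *For a suitable $\eta$ there are an alphabet $A=\mathbb Z_2^m$, containing the types as distinct elements, and laws $\pi_X$, $X\in A$, for the couplers owned by a block, with two properties. For each type $\tau$, the law $\pi_\tau$ produces a patterned block of that type. The average of $\pi_X$ over $A$ is $k$-wise independent with marginals $\nu$.*

*Proof.* If $\nu$ has an atom at $a$, take $\eta=0$, internal couplers $a$, and $\xi=0$.

Otherwise take $\eta>0$ so small that $\nu$ dominates a multiple of Lebesgue measure on $[a-\eta,a+2\eta]$. Draw the internal couplers uniformly from $[a+\eta,a+2\eta]$. On each face put $\xi_e=u_e-\bar u$, where the $u_e$ are independent and uniform on $[0,\eta]$ and $\bar u$ is their mean. Let $U$ be a set of at most $k$ edges of the face. Given the other $u_e$, the map $u_U\mapsto\xi_U$ is affine with determinant $1-|U|/b^{d-1}>0$, so $\xi_U$ has a bounded density.

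In both cases, the marginal of $\pi_\tau$ on any set $U$ of at most $k$ edges has a bounded density $f_{\tau,U}$ with respect to $\nu^U$. Put $f_{\tau,\emptyset}=1$ and
$$\tilde f_{\tau,U}=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}f_{\tau,U'} .$$
This function integrates to zero in each of its variables, and $\sum_{U'\subseteq U}\tilde f_{\tau,U'}=f_{\tau,U}$.

Let $n_\tau$ be the number of types. To every symbol that is not a type, assign the law whose density with respect to independent couplers is
$$1-\frac1{|A|-n_\tau}\sum_\tau\ \sum_{1\le|U|\le k}\tilde f_{\tau,U}.$$
It is nonnegative when $A$ is large enough. Its marginal density on $U$ is $1-(|A|-n_\tau)^{-1}\sum_\tau(f_{\tau,U}-1)$. The average over all symbols therefore has marginal density $1$. ∎

### D. Hiding the seams

We say that a program $w$ is an $\ell$-*refinement* of a program $W$ if it has the following form. Each endpoint $v$ of a nonzero edge of $W$ has a connected subgraph, its *chain*, in the cube $\ell v+[0,\ell)^d$. The program $w$ equals $\Delta$ on the edges of the chains. Each nonzero edge of $W$ is represented by one edge of the same value between the two chains, and $w=0$ elsewhere. An $\ell$-refinement of an $h$-refinement is an $h\ell$-refinement.

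In this subsection, sites are those of the block lattice. Given $w$ and a field of symbols $X\in A^{\mathbb Z^d}$, let $\mathcal C$ be the set of sites $x$ at which $X_x$ is the type of $x$. This determines the deep sites.

**Lemma 3.** *For every $j\ge0$ there are integers $\ell_j,R_j$ and a random rule that assigns to each program $W$ an $\ell_j$-refinement $w$ and a field $X$ such that:*

*(H1) Any $2^j-1$ symbols are independent and uniform.*

*(H2) The symbol and the type at $x$ are computed by an $\ell_j$-periodic rule. The rule reads only independent random seeds within distance $R_j$ of $x$, and the values of $W$ at sites $v$ with $|\ell_jv-x|\le R_j$.*

*(H3) Both endpoints of every nonzero edge of $w$ are deep. Every nearest-neighbor path of nondeep sites stays within distance $4\ell_j$ of its first site.*

*Proof.* For $j=0$, take $\ell_0=R_0=1$ and $w=W$, and let $X_x$ be the type of $x$. All sites are then deep.

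For the inductive step, write $\ell=\ell_j$, $R=R_j$, $K=2^j-1$, and $\rho=4\ell+r+2$. We set $\ell_{j+1}=h\ell$, where the integer $h\ge\rho$ is fixed below. Let $Q_v=h\ell v+[0,h\ell)^d$.

*Geometry.* Independently for each $v$, choose $p_v$ uniformly in the cube $hv+[0,h)^d$ and $t_v$ uniformly in $\{1,\dots,h\}$. Let $T_v$ be the connected graph on the points of that cube that share at least one coordinate with $p_v$.

Since $d\ge3$, the graphs $T_v$ and $T_{v+e_\mu}$ are adjacent. To join them, take the edge between their cubes that has coordinate $\mu+2$ from $p_{v+e_\mu}$ and all other transverse coordinates from $p_v$. Using these edges, with the $T_v$ as chains, we obtain an $h$-refinement $W'$ of $W$. Apply rule $j$ to $W'$ with fresh seeds, and call the result $(w,X')$.

Define the shell $\Sigma_v=\{x:\operatorname{dist}(x,Q_v)=t_v\ell\}$. Let $F$ be the set of sites within distance $\rho$ of a shell, or of a cube $\ell u+[0,\ell)^d$ with $u$ in some $T_v$. We put $X=X'$ on $F$.

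At most $5^d$ values of $v$ can place a given site in $F$. For each of them, either $t_v$ or one of the $d$ coordinates of $p_v$ must fall in a fixed set of at most $2\rho/\ell+2$ values. Therefore
$$\Pr(x\in F)\le P_F:=5^d(d+1)(2r+14)/h .$$

*Bias.* For a finitely supported $\alpha\in A^{\mathbb Z^d}$, let $\chi_\alpha(X)=\prod_x(-1)^{\alpha_x\cdot X_x}$, and let $|\alpha|$ be the size of its support. To prove (H1), we must make $\mathbb E\chi_\alpha(X)=0$ whenever $1\le|\alpha|\le2K+1$. For such $\alpha$, define
$$\beta_\alpha=\mathbb E\big[\mathbf 1\{\operatorname{supp}\alpha\subseteq F\}\,\chi_\alpha(X')\big],\qquad|\beta_\alpha|\le P_F .$$

Call $\alpha$ a *candidate* if $K+1\le|\alpha|\le2K+1$ and its support has diameter at most $4KR$. All other $\alpha$ have $\beta_\alpha=0$. To see this, condition on the geometry, which fixes $W'$ and $F$. If $|\alpha|\le K$, use (H1) for $X'$. If the diameter exceeds $4KR$, the support splits into two nonempty parts more than $2R$ apart. These are independent by (H2), and one has at most $K$ sites, so the mean vanishes.

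Each site lies in the support of at most $M=[\,|A|(8KR+1)^d\,]^{2K+1}$ candidates.

*Cancellation.* Activate the candidates independently, each with probability $\lambda=1/[4(2K+1)M]$. An active candidate *fires* if its support avoids $F$ and the supports of all other active candidates. Choose $h$ so that $P_F\le\lambda/2$. Union bounds give
$$\Pr(\alpha\text{ fires})\ge\lambda\cdot\tfrac34\cdot\tfrac78\ge\lambda/2 .$$
Hence $\theta_\alpha=-\beta_\alpha/\Pr(\alpha\text{ fires})$ lies in $[-1,1]$.

On the support of each fired $\alpha$, draw the symbols with density $1+\theta_\alpha\chi_\alpha$ relative to the uniform law. Draw all remaining symbols outside $F$ uniformly. All these draws are independent.

*Proof of (H1).* Condition on the geometry and the activations. The field then consists of independent pieces: its restriction to $F$, the fired supports, and single sites. Each piece is $K$-wise independent and uniform.

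Let $1\le|\alpha|\le2K+1$. If the support of $\alpha$ meets two pieces, it meets one of them in at most $K$ sites, and the conditional mean of $\chi_\alpha$ is zero. If the support lies in one piece outside $F$, the mean is zero unless $\alpha$ itself fired, in which case it is $\theta_\alpha$. Averaging gives
$$\mathbb E\chi_\alpha(X)=\beta_\alpha+\theta_\alpha\Pr(\alpha\text{ fires})=0$$
for candidates, and $\mathbb E\chi_\alpha(X)=\beta_\alpha=0$ otherwise. Since $2K+1=2^{j+1}-1$, this is (H1).

*Proof of (H2).* Attach $(p_v,t_v)$ to a corner of $Q_v$, and attach the seeds of a candidate to its lexicographically first site. Every step above has bounded range and period $h\ell$. In particular, $\theta_\alpha$ depends only on the position of $\alpha$ modulo $h\ell$ and on nearby values of $W$. It can be read from a finite table.

*Proof of (H3).* An endpoint of a nonzero edge of $w$ is deep for $X'$. Its ball of radius $r+1$ lies in $F$, so it is also deep for $X$.

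Now take a path of nondeep sites that starts in $Q_v$. To get farther than $h\ell$ from $Q_v$, it must visit a site $z\in\Sigma_v$. Within distance $4\ell+1$ of $z$, a site is deep for $X$ exactly when it is deep for $X'$. By (H3) for $X'$, the rest of the path stays within $4\ell$ of $z$. The whole path thus stays within $2h\ell+4\ell\le4h\ell$ of its first site. ∎

### E. Stitching

We now prove the Theorem. We use a result of de Berg *et al.* [16]: for fixed $d\ge3$, every graph with $m$ edges and no isolated vertices is a minor of the $d$-dimensional grid of side $O(m^{1/(d-1)})$. Their embedding is constructed in polynomial time.

Choose $j$ with $2^j-1\ge k$, and put $L_0=b\ell_j$. For $C$ large enough, $G$ is a minor of the grid $[0,L/L_0)^d$. Define a program that equals $\Delta$ on a spanning tree of each branch set, equals $W_{uv}$ on one edge representing each edge $uv$ of $G$, and vanishes elsewhere. Apply Lemma 3 to obtain $(w,X)$. Draw the couplers of each block $x$ independently from $\pi_{X_x}$, and keep those inside the box.

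Any $k$ couplers are owned by at most $k$ blocks. The symbols of these blocks are independent and uniform, so Lemma 2 gives (a).

Each vertex $u$ of $G$ now corresponds to a connected chain $C_u$ of deep blocks. Define the *patches* as the connected components of the nondeep blocks in the box. By (H3), they have bounded size.

All neighbors of a deep block are core blocks, and $w$ vanishes unless both blocks are deep. For a configuration that is constant on core blocks, it follows that
$$H_J(S)=\sum_PH_P(S)+E_1-2a\sum_{\langle xy\rangle}w_{xy}s_xs_y .\tag{3}$$
Here $H_P$ contains the edges inside patch $P$, the constant $E_1$ is the internal energy of the deep blocks, and $s_x$ is the spin of deep block $x$.

For each patch, minimize $H_P$ by enumeration over the configurations that are constant on its core blocks. Call the minimizer $S^P$. Let $S(s)$ equal $S^P$ on each patch, $s_u$ on each chain $C_u$, and $+1$ on the other deep blocks. Equation (3) gives (b), with
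$$E_0=\sum_PH_P(S^P)+E_1-2a\Delta\times(\text{number of chain edges}).$$

To prove (c), take any $S$ and apply Lemma 1, so that (3) holds. For each $u$ in turn, overwrite $C_u$ with the spin $\hat s_u$ of one fixed block of $C_u$. If the chain was not constant, this gains at least $4a\Delta$ on chain edges and loses at most $4a\sum_v|W_{uv}|\le4a\Delta$ elsewhere. Finally, replace each patch configuration by $S^P$. No step raises the energy, and the final energy is $E_0+2aH_G(\hat s)$.

Each symbol, block, and patch requires bounded work, so the running time is $O(N)$. ∎

### F. Results in three and more space dimensions

We first record how closely the instances follow the random ensemble.

**Corollary 1.** *Every sum of square-integrable functions, each depending on at most $k/2$ couplers, has the same mean and variance as in the random ensemble. The mean ground-state energy per spin differs from its random value by $O(k^{-1/d})$. So does the mean free energy per spin, at every temperature.*

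*Proof.* The first claim follows from (a). For the others, take $k\ge d$ and cut the lattice into boxes of side at most $u=\lfloor(k/d)^{1/d}\rfloor$. Each box has at most $k$ couplers, so its law is the same in both ensembles. Deleting the at most $dN/u$ edges between boxes changes either mean by at most $d\,\mathbb E|J|/u$ per spin. ∎

For comparison, consider the Gaussian instances of Ref. [3] with a fixed patch size. An edge of a patch is unsatisfied only if its coupler lies between zero and a threshold set by the other couplers. This has a probability $u<1/2$. A plaquette across a seam, with one edge in each of two patches, is then frustrated with probability
$$\tfrac12-\tfrac12(1-2u)(1-2u')<\tfrac12 .$$
Those instances are thus not 4-wise independent. A solver that knows the layout also solves them in linear time, by solving each patch and aligning the solutions along the seams.

To obtain hard instances, we use a standard gap-preserving encoding [17].

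**Lemma 4.** *Consider $m$ Boolean constraints, each on at most $q$ variables, and let $V(y)$ count those violated by the assignment $y$. One can construct a logical problem with $O(m)$ spins and $\Delta$ depending only on $q$, together with a constant $E_G$ and efficient maps $s(y)$ and $\hat y(s)$, such that*
$$H_G(s(y))=E_G+2V(y),\qquad H_G(s)\ge E_G+2V(\hat y(s)).$$
*Each component of $s(y)$ depends on at most $q$ variables.*

*Proof.* Give each constraint its own AND/NOT circuit, its own copies of its variables, and its own reference spin $s_0$. A wire carrying the bit $u$ is a spin $s_u$ with $u=(1-s_0s_u)/2$. Use the following penalties:

- $1+s_us_v$ for a gate $v=\neg u$;
- $4(uv-2uz-2vz+3z)$ for a gate $z=u\wedge v$;
- $1+s_0s_{\rm out}$ for the requirement that the output be true.

Each is an integer two-body Hamiltonian up to a constant. It is zero when its condition holds and at least $2$ otherwise.

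Join the copies of each variable, and likewise all reference spins, by a bounded-degree graph with edge expansion at least $1$. Put the penalty $1-ss'$ on its edges. Spins left without couplers are dropped.

Evaluating the circuits with $s_0=1$ gives $s(y)$ and the equality. Define $\hat y(s)$ by majority votes. A constraint violated by $\hat y$ either pays a penalty in its own circuit or contains a minority copy. By expansion, the number of minority copies is at most the number of violated joining edges. This gives the inequality. ∎

Our hardness assumption is the existence of an *exponentially secure local pseudorandom generator with linear stretch*. This is an efficiently constructible family $g_n:\{0,1\}^n\to\{0,1\}^{\lceil(1+\delta)n\rceil}$, with $\delta>0$, in which each output bit depends on boundedly many inputs. For some $\gamma>0$ and all large $n$, no algorithm of running time $2^{\gamma n}$ may distinguish its output from uniform with advantage $2^{-\gamma n}$. Applebaum [18] derives such generators from exponentially hard, local, almost regular one-way functions.

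**Corollary 2.** *Under this assumption, for every $d\ge3$, $k$, and $\nu$ there are $c>0$ and a polynomial-time generator of $k$-wise independent instances with known ground states that has the following property. For large $L$ divisible by $L_0$, no algorithm of running time $2^{cL^{d-1}}$ reaches an energy at most $E_{\min}+cL^{d-1}$ with probability $2^{-cL^{d-1}}$ or more.*

*Proof.* Take $n=\lfloor c_1L^{d-1}\rfloor$ with $c_1>0$ small. Draw $y^*$ uniformly and put $Y=g_n(y^*)$. Apply Lemma 4 and the Theorem to the constraints $g_n(y)_i=Y_i$. Then $S(s(y^*))$ is a ground state. The couplers and the decoding maps are computed from $Y$ alone.

A successful solver yields an assignment that violates at most $cL^{d-1}/4a$ constraints. For small $c$, at most $2^{(1+\delta/2)n}$ strings lie within this Hamming distance of the image of $g_n$. A uniform $Y$ therefore admits such an assignment with probability at most $2^{-\delta n/2}$.

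Building the instance, running the solver, and checking the decoded assignment thus distinguishes $g_n(y^*)$ from uniform. The advantage is at least $2^{-cL^{d-1}}-2^{-\delta n/2}$, and the time is $2^{cL^{d-1}}\mathrm{poly}(L)$. For small $c$, this contradicts the assumption. ∎

The same proof applies to quantum solvers if the assumption holds against quantum algorithms. Some cryptographic assumption is unavoidable, because a hard planted ensemble defines a one-way function of the generator's random bits [19].

Both scales in Corollary 2 are optimal. A transfer matrix solves any instance in time $2^{L^{d-1}}\mathrm{poly}(L)$. Solving $t^d$ subboxes separately gives a mean excess energy $O(tL^{d-1})$ in time $2^{\lceil L/t\rceil^{d-1}}\mathrm{poly}(L)$. Any margin of larger order than $L^{d-1}$ can therefore be reached in time $2^{o(L^{d-1})}$. In three dimensions the logarithm of the solution time is $\Theta(N^{2/3})$. This is the scale known for worst-case instances [20], here attained with planted solutions and random local statistics.

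Finally, there is an unconditional bound for semidefinite relaxations.

**Corollary 3.** *For every $d\ge3$, $k$, and $\nu$, one can generate in polynomial time $k$-wise independent instances with known ground states whose sum-of-squares relaxation of degree $cL^{d-1}$ has value at most $E_{\min}-4a$. Here $c>0$ is a constant, and $L$ is any large multiple of $L_0$.*

*Proof.* Use the Tseitin parity equations with odd total charge on a bounded-degree expander with $n=\Theta(L^{d-1})$ vertices. They are inconsistent, and a spanning tree gives an assignment that violates exactly one of them. Hence the ground state is known, and $E_{\min}=E_0+2aE_G+4a$.

Grigoriev's theorem [21] provides a pseudo-expectation of degree $\Omega(n)$ that satisfies every equation. Each component of $S(s(y))$ is a polynomial of bounded degree in $y$. Substitution therefore gives a pseudo-expectation of degree $\Omega(n)$ on the lattice spins. Since $H_J(S(s(y)))=E_0+2aE_G+4aV(y)$, its energy is $E_{\min}-4a$. ∎

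## III. SUMMARY

Any bounded-degree Ising problem can be carried by a cubic-lattice spin glass whose couplers are exactly $k$-wise independent, with excess energies under control. Patch planting can thus be extended to reproduce all statistics of the random ensemble up to any fixed order. Under the stated assumption, the planted instances have the largest possible hardness exponent.

The result has several limits. The patch size in the proof is at least exponential in $k$, and the patches are solved by enumeration. The constants are therefore far too large for present hardware, and we report no numerical tests. Statistics of order above $k$ can reveal the seams, and the ground states are degenerate even for Gaussian couplers. The hardness comes from the logical problem, so it implies nothing about fully independent couplers. Unlike Ref. [3], we treat only cubic lattices without biases. Practical constants, and an extension to annealer topologies, remain open.
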